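# Short proofs of the Lefschetz formula and the duality theorem in Heegaard Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemke expressed the mixed invariants of a 4-manifold with a non-separating hypersurface as a Lefschetz number. Most of his proof is a computation of the map induced by the trace cobordism. We show that this computation is unnecessary: the formula follows from functoriality and linear algebra. We then compute the trace cobordism map too, using one application of associativity and no new gluing analysis.

## 1. Introduction

We work over $\mathbb F=\mathbb Z/2$, where Lefschetz numbers are traces. Manifolds are smooth, compact and oriented. We write $\Phi_{X,\mathfrak t}$ for the Ozsváth–Szabó mixed invariant. We give new proofs of the following two theorems.

**Theorem A** (Zemke [Z, Theorem 1.1]). *Let $X$ be a closed connected 4-manifold with $b_2^+(X)>1$, and let $Y\subset X$ be a closed, connected, non-separating 3-manifold. Let $W\colon Y\to Y$ be obtained by cutting $X$ along $Y$. Suppose that $\mathfrak s\in\mathrm{Spin}^c(W)$ has the same restriction to both ends, and that $\mathfrak s|_Y$ is non-torsion or $b_2^+(W)>0$. Then, for every $\xi\in\Lambda^*(H_1(W)/\mathrm{Tors})\otimes\mathbb F[U]$,*

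$$\operatorname{tr}\big(F_{W,\mathfrak s}(\xi\otimes-)\mid HF^+_{\rm red}(Y,\mathfrak s|_Y)\big)=\sum_{\mathfrak t|_W=\mathfrak s}\Phi_{X,\mathfrak t}(\xi).$$

**Theorem B** (Zemke [Z, Theorem 1.7]). *Let $(Y,\mathbf w)$ be a closed multi-pointed 3-manifold and $\mathfrak s\in\mathrm{Spin}^c(Y)$. As a graph cobordism $Y\sqcup-Y\to\emptyset$, the pair $(Y\times I,\mathbf w\times I)$ induces the canonical pairing*

$$CF^-(Y,\mathbf w,\mathfrak s)\otimes_{\mathbb F[U]}CF^-(-Y,\mathbf w,\mathfrak s)\to\mathbb F[U],$$

*up to $\mathbb F[U]$-linear chain homotopy. As a cobordism $\emptyset\to Y\sqcup-Y$, it induces the canonical cotrace.*

### Previous work

The only proof of these theorems known to me is that of [Z]. It deduces A from B. It deduces B from the theorem that the cobordism of any Heegaard triple induces the triangle map. That theorem in turn requires:

- new gluing results for generalized 1- and 3-handle maps [Z, §6];
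- formulas for the transition maps to and from doubled diagrams [Z, §7];
- a comparison of two Künneth maps [Z, §8].

The sutured and link versions of Theorem B also go through the triple cobordism [JZ1, §§7–8], [JZ2, §9]. Theorem A has Seiberg–Witten analogues, such as [Fr, Theorem 7] and [LME, Proposition 2.1].

### What is new

**Theorem A is proved without Theorem B** (§§2–4). The trace and cotrace cobordism maps enter only through one composite. This composite is the map of an S-shaped cylinder, so it is the identity. Nothing has to replace §§5–10 of [Z], and the argument involves no Heegaard diagram or holomorphic curve.

**Theorem B is proved without the triple-cobordism theorem or any of its three ingredients** (§5). Keeping the basepoints of both copies of $Y$ lets us use the ordinary 1-handle map. Cyclic symmetry of triangle counts then reduces the problem to two cylinders.

Like [Z], we take the construction of the graph TQFT as given. We use no result of [Z]. We do not reprove its triple-cobordism theorem or its separate results with Novikov coefficients.

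Several ideas are borrowed. The broken strand and its residue formula come from [Z], as do the four handlebodies of §5. The product $\hat x\hat y$ there is the Künneth map of [OS2]. Changing the cut follows [OS4, §2]. That a trace does not depend on the duality data is classical [DP].

## 2. Quoted facts

Section numbers in [G] refer to its arXiv version. The symbol $\simeq$ means $U$-equivariant chain homotopy.

**(F1) Functoriality** [G, Theorems A–C]. A spin$^c$ cobordism $(V,\mathfrak u)$ between multi-pointed 3-manifolds, containing a ribbon graph that ends on the basepoints, induces a map $F_{V,\mathfrak u}$ on $CF^-$. It is a diffeomorphism invariant up to $\simeq$. We use the type-$A$ maps.

The ends may be disconnected or empty, and $CF^-(\emptyset)=\mathbb F[U]$. By construction, disjoint unions give tensor products, and a 4-ball with a radial arc identifies $CF^-(S^3)$ with $\mathbb F[U]$. Product cobordisms induce the identity. A connected cobordism with a path joining its two connected ends induces the Ozsváth–Szabó map. Finally,

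$$F_{V_2,\mathfrak u_2}F_{V_1,\mathfrak u_1}\simeq\sum_{\mathfrak u|_{V_i}=\mathfrak u_i}F_{V_1\cup V_2,\mathfrak u}.$$

A *free end* is a univalent vertex in the interior of $V$. A *leaf* is an edge from a trivalent vertex to a free end. Adding or deleting a leaf does not change the map [L, Corollary D].

**(F2) Graphs in a cylinder** [G, §§5–7, 14]. The birth and death of a strand at a basepoint $v$ induce maps $S_v^+$ and $S_v^-$. Each basepoint $v$ also gives an operator $\varphi_v$. If $w$ is the only basepoint, then $\varphi_w$ is the entrywise $U$-derivative of the matrix of $\partial$.

A loop or path $\lambda$ between basepoints gives an operator $B_\lambda$, additive under concatenation. For a loop it is the usual $H_1$-action. If $\lambda$ joins $v$ to another basepoint $w$, then

$$S_v^-S_v^+\simeq0,\qquad S_v^+S_v^-\simeq\varphi_v,\qquad S_v^-B_\lambda S_v^+\simeq1,\qquad B_\lambda^2\simeq U.$$

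Up to homotopy, two of these operators commute when they involve disjoint sets of basepoints. Here a path involves its endpoints, and a loop involves none.

With suitable cyclic orders, splitting $v$ off $w$ along $\lambda$ induces $B_\lambda S_v^+$, and merging $v$ into $w$ induces $S_v^-B_\lambda$ [HMZ, Lemmas 5.5, 5.6]. (The operator written there equals $B_\lambda+U\varphi_v$. The extra term disappears by the first two relations.)

**Coefficients in §§2–4.** Let $R=\mathbb F[[U]]$ and $K=\mathbb F((U))$. For $C=CF^-\otimes R$, write $H^-,H^\infty,H^+$ for the homology of $C$, $C\otimes K$ and $C\otimes(K/R)$. Let $\delta\colon H^+\to H^-$ be the connecting map. Since $R$ is flat over $\mathbb F[U]$, we have $H^+=HF^+$ and $\operatorname{coker}(H^\infty\to H^+)=HF^+_{\rm red}$. Let $\operatorname{Res}$ denote the coefficient of $U^{-1}$.

**(F3) Non-torsion structures** [OS4, §2]. In a non-torsion spin$^c$ structure, $HF^\infty$ is killed by a polynomial with constant term $1$. Hence $H^\infty=0$.

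**(F4) Mixed invariants** [OS3, §§8–9]. A cut $X=X_1\cup_NX_2$ along a connected 3-manifold is *admissible* if $b_2^+(X_i)>0$ for both $i$ and the coboundary $H^1(N)\to H^2(X)$ is zero. Both sides then induce zero on $H^\infty$. For $\xi$ coming from $X_1$,

$$\Phi_{X,\mathfrak t}(\xi)=\operatorname{Res}\,F_{X_2,\mathfrak t}\,\delta^{-1}F_{X_1,\mathfrak t}(\xi\otimes1).$$

Here each $X_i$ carries an arc from the basepoint to a free end. Any $\delta$-preimage may be used, and the result is independent of the cut [OS3, Theorem 8.5].

## 3. Two lemmas

The *broken strand* in $Y\times I$ is $\{w\}\times I$ with a middle interval removed. A *bubble* on a path is a split followed by a merge. Its two edges form a loop.

**Lemma 1.** *(a) The broken strand induces $\varphi_w$.*

*(b) Let $V$ be a connected cobordism with connected ends. A path between the ends, with bubbles in the classes $\gamma_1,\dots,\gamma_n$, induces $F_V(\gamma_1\wedge\dots\wedge\gamma_n\otimes-)$.*

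*Proof.* (a) Join $w$ to a nearby point $v$ by a short path $\lambda$. By (F2),

$$\varphi_w\simeq S_v^-B_\lambda S_v^+\varphi_w\simeq S_v^-B_\lambda\varphi_wS_v^+\simeq(S_v^-B_\lambda)\,S_w^+S_w^-S_v^+.$$

From right to left, the last expression is a birth, a death, a birth and a merge. After deleting a leaf, this graph is isotopic to the broken strand.

(b) In a cylinder, a bubble with edges $\lambda,\mu$ and loop $\gamma$ induces

$$S_v^-B_\mu B_\lambda S_v^+\simeq S_v^-(U+B_\gamma B_\lambda)S_v^+\simeq B_\gamma.$$

In general, Ozsváth and Szabó let the $\gamma_i$ act at the level $N$ just above the 1-handles of $V$. The map $\pi_1(N)\to\pi_1(V)$ is onto, and homotopic embedded graphs in a 4-manifold are isotopic. So we can move all the bubbles into a collar of $N$. ∎

**Lemma 2.** *Let $C$ be a finitely generated free complex over $R$, and let $\varphi$ be the derivative of $\partial$ in some basis. There is a $K$-linear endomorphism $h$ of $C\otimes K$ such that $\partial h+h\partial=\varphi$ and, for every $R$-linear chain map $g\colon C\to C$,*

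$$\operatorname{Res}\operatorname{tr}_K(gh)=\operatorname{tr}_{\mathbb F}(g\mid H^+_{\rm red}).$$

*Proof.* By Smith normal form, $C$ has a basis $\{a_i,b_i,c_j\}$ with $\partial a_i=U^{n_i}b_i$ and $\partial b_i=\partial c_j=0$.

Let $\nabla$ differentiate coordinates in the original basis, so that $\partial\nabla+\nabla\partial=\varphi$. Let $\nabla_0$ differentiate coordinates in the $K$-basis $\{U^{-n_i}a_i,b_i,c_j\}$. In that basis $\partial$ has constant entries, so it commutes with $\nabla_0$. By the Leibniz rule, $h=\nabla+\nabla_0$ is $K$-linear, and it satisfies $\partial h+h\partial=\varphi$.

Since $\nabla$ preserves $C$, we have, modulo $C$,

$$ha_i\equiv n_iU^{-1}a_i,\qquad hb_i\equiv hc_j\equiv0.$$

Thus $\operatorname{Res}\operatorname{tr}(gh)=\sum_in_ig_i(0)$, where $g_i\in R$ is the coefficient of $a_i$ in $ga_i$.

On the other hand, $H^+_{\rm red}$ has the basis $U^{-m}a_i$, $1\le m\le n_i$. The diagonal entry of $g$ at $U^{-m}a_i$ is $g_i(0)$. ∎

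## 4. Proof of Theorem A

By linearity, take $\xi=\gamma_1\wedge\dots\wedge\gamma_n\otimes U^m$. We write the proof for $m=0$. In general, replace $\operatorname{Res}$ by $\operatorname{Res}\circ\,U^m$ throughout.

Write $X=P\cup W$ with $P=Y\times I$. Let $\Gamma\subset X$ consist of the broken strand in $P$ and a path across $W$ with bubbles $\gamma_1,\dots,\gamma_n$. Thus $\Gamma$ is an arc with bubbles, and both its ends lie in $P$.

Submanifolds of $X$ carry the restriction of $\Gamma$, and complements are taken to be closed. Every $\mathfrak t$ with $\mathfrak t|_W=\mathfrak s$ has the same restriction to $P$. We use this structure on all submanifolds of $P$.

### Step 1. The trace

Let $C$ and $C'$ be the complexes of $Y$ and $-Y$ in the structure $\mathfrak s|_Y$. The two bent cylinders with unbroken strands induce a chain map and a cycle,

$$T\colon C\otimes C'\to R,\qquad \kappa=\sum_i x_i\otimes y_i\in C\otimes C'.$$

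We do not compute either of them. Gluing the two bent cylinders along $-Y$ gives the product cobordism, so by (F1) the map

$$e(x)=\sum_iT(x\otimes y_i)\,x_i\qquad\text{satisfies}\qquad e\simeq1.\tag{1}$$

For any endomorphism $g$ of $C\otimes K$, taking traces of rank-one maps gives

$$T\big((g\otimes1)\kappa\big)=\sum_iT(gx_i\otimes y_i)=\operatorname{tr}(eg).\tag{2}$$

Let $f\colon C\to C$ be the map of $(W,\Gamma\cap W,\mathfrak s)$ as a cobordism $Y\to Y$. By Lemma 1(b), it induces $F_{W,\mathfrak s}(\xi\otimes-)$.

From now on, regard $P$ as a cobordism from $\emptyset$ and $W$ as a cobordism to $\emptyset$. By (F1) and Lemma 1(a),

$$F_P(1)=[(\varphi_w\otimes1)\kappa],\qquad F_W\simeq T\circ(f\otimes1).$$

Take $h$ from Lemma 2. The boundary of $(h\otimes1)\kappa$ is $(\varphi_w\otimes1)\kappa$. So $(h\otimes1)\kappa$ defines a class $z_P\in H^+(\partial P)$ with $\delta z_P=F_P(1)$. By (2), Lemma 2 and (1),

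$$\operatorname{Res}F_W(z_P)=\operatorname{Res}\operatorname{tr}(efh)=\operatorname{tr}(ef\mid H^+_{\rm red})=\operatorname{tr}(f\mid H^+_{\rm red}).\tag{3}$$

### Step 2. Passing to an admissible cut

**Lemma 3.** *Let $Z$ be either $P$, or a tubular neighbourhood of a closed connected surface in $\operatorname{int}P$ that meets $\Gamma$ in a short segment containing a free end. Suppose that $Z$ is disjoint from a closed connected surface $\Sigma_+\subset X$ of positive square. If $z\in H^+(\partial Z)$ satisfies $\delta z=F_Z(1)$, then*

$$\sum_{\mathfrak u}\operatorname{Res}F_{X\setminus Z,\mathfrak u}(z)=\sum_{\mathfrak t|_W=\mathfrak s}\Phi_{X,\mathfrak t}(\xi),$$

*where $\mathfrak u$ runs over the distinct restrictions to $X\setminus Z$ of the structures $\mathfrak t$ on the right.*

*Proof.* After a perturbation, $\Sigma_+$ has a tubular neighbourhood $\nu$ disjoint from $Z\cup\Gamma$. Its Euler number is non-zero, so $H^1(\nu)\to H^1(\partial\nu)$ is onto. Hence spin$^c$ structures glue uniquely along $\partial\nu$. Since $b_2^+(X)>1$, the cut $X=(X\setminus\nu)\cup\nu$ is admissible.

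Add a leaf to $\Gamma$ that starts in $W$ beyond the last bubble, avoids $Z$, and ends in $\nu$. This does not change $F_{X\setminus Z,\mathfrak u}$. Inside $X\setminus\nu$, the tail of $\Gamma$ beyond the new vertex is itself a leaf. Deleting it leaves a path with bubbles from a free end to $\partial\nu$. So Lemma 1(b) and (F4) give

$$\Phi_{X,\mathfrak t}(\xi)=\operatorname{Res}F_{\nu,\mathfrak t}\,\delta^{-1}F_{X\setminus\nu,\mathfrak t}(1).$$

Fix $\mathfrak u$ and put $Q=X\setminus(Z\cup\nu)$. The composition law and unique gluing along $\partial\nu$ give $F_{X\setminus Z,\mathfrak u}\simeq F_{\nu,\mathfrak u}F_{Q,\mathfrak u}$, and also

$$\delta F_{Q,\mathfrak u}(z)=F_{Q,\mathfrak u}F_Z(1)=\sum_{\mathfrak t|_{X\setminus Z}=\mathfrak u}F_{X\setminus\nu,\mathfrak t}(1).$$

No condition on $\mathfrak t|_Z$ is needed in this sum, because every extension of $\mathfrak u$ restricts to $\mathfrak s$ on $W$. Therefore

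$$\operatorname{Res}F_{X\setminus Z,\mathfrak u}(z)=\sum_{\mathfrak t|_{X\setminus Z}=\mathfrak u}\Phi_{X,\mathfrak t}(\xi).$$

Now sum over $\mathfrak u$. ∎

### Step 3. The two cases

*Suppose $b_2^+(W)>0$.* Choose $\Sigma_+\subset\operatorname{int}W$ and apply Lemma 3 with $Z=P$ and $z=z_P$. Together with (3), this is the theorem.

*Suppose $\mathfrak s|_Y$ is non-torsion.* Choose a connected surface $\Sigma_0$ in a slice of $P$ with $\langle c_1(\mathfrak s),\Sigma_0\rangle\ne0$. Position its neighbourhood $Z=\Sigma_0\times D^2$ as in Lemma 3.

Since $b_2^+(X)>1$, some integral class of positive square is orthogonal to $[\Sigma_0]$. Represent it by a connected surface. Remove its intersections with $\Sigma_0$ in pairs, by tubing along arcs in $\Sigma_0$. This gives $\Sigma_+$, which we push off $Z$.

By (F3), $H^\infty(\partial Z)=0$, so there is a class $z$ with $\delta z=F_Z(1)$. Then

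$$\delta F_{P\setminus Z}(z)=F_P(1)=\delta z_P.$$

By (F3) and the Künneth formula over $K$, we also have $H^\infty(\partial P)=0$. So $\delta$ is injective on $H^+(\partial P)$, and $F_{P\setminus Z}(z)=z_P$. The composition law now gives

$$F_W(z_P)=F_WF_{P\setminus Z}(z)=\sum_{\mathfrak u}F_{X\setminus Z,\mathfrak u}(z),$$

with $\mathfrak u$ as in Lemma 3. That lemma and (3) finish the proof. ∎

## 5. Proof of Theorem B

We now work over $\mathbb F[U]$, without completion. By taking tensor products, we may assume that $Y$ is connected. The graph $\mathbf w\times I$ has no branch points, so its type-$A$ and type-$B$ maps agree [HMZ, Lemma 5.9].

### 5.1. Further standard facts

Let $p,q,r$ be 3-dimensional handlebodies with the same oriented, multi-pointed boundary. Put $Y(p,q)=p\cup-q$, with complex $CF(p,q)$. The complexes $CF(p,q)$ and $CF(q,p)$ have the same generators. The canonical pairing $\langle\,,\rangle$ makes these dual bases.

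If $Y(p,q)$ is a connected sum of copies of $S^1\times S^2$, let $\Theta(p,q)$ be a cycle representing the unique non-zero class of top degree in the torsion spin$^c$ structure.

**(F5) Triangles** [OS1, §§8–9], [G, §4]. Each spin$^c$ structure on the 4-manifold $X(p,q,r)$ of a triple gives a product

$$CF(p,q)\otimes CF(q,r)\to CF(p,r),\qquad a\otimes b\mapsto ab.$$

Up to homotopy, products are compatible with changes of admissible attaching curves, and $\Theta(p,p)$ is a unit. They are homotopy associative after summing over an orbit of spin$^c$ structures on the 4-manifold of the quadruple. All members of an orbit have the same boundary values.

We also use the identities

$$\langle ab,c\rangle\simeq\langle a,bc\rangle,\qquad B_\lambda(ab)\simeq a\,B_\lambda(b).\tag{4}$$

In the first, both sides count the same triangles. Taking $b=\Theta(q,q)$ shows that the pairing is also compatible with changes of curves.

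For the second, recall that $B_\lambda$ weights each disc by the intersection number of $\lambda$ with its boundary on the second set of curves. Weight triangles in the same way, using the $r$-curves, and count the ends of the one-dimensional moduli spaces. Discs for $(p,q)$ have weight zero, so the weighted triangle count is the required homotopy.

**(F6) Handle maps** [G, §§8–11]. A birth or a 1-handle adds a pair of curves meeting in two points $\theta^\pm$, and sends $x$ to $x\times\theta^+$. Deaths, 3-handles and 4-handles induce the adjoints of the maps for births, 1-handles and 0-handles. A 2-handle cobordism induces $z\mapsto z\Theta$, computed in a triple subordinate to the framed link.

Write $J$ for the map of a 1-handle joining two components, and $J^*$ for the corresponding 3-handle map. The triangle count that makes $J$ well defined ([G, §8], restated in [L, §5]) gives

$$J(a\otimes a')\,J(b\otimes b')\simeq J(ab\otimes a'b').\tag{5}$$

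**Lemma 4.** *Let $H$ be a connected 4-dimensional 1-handlebody with boundary $Y(q,r)$, oriented as needed below.*

*(a) Give $H$ a short arc from each basepoint to a free end. As a cobordism from $\emptyset$, it induces $\Theta(q,r)$. As a cobordism to $\emptyset$, it induces $\langle-,\Theta(r,q)\rangle$.*

*(b) Attach $H$ to the top of $Y(p,q)\times I$ along $q$. With vertical strands, this cobordism $Y(p,q)\to Y(p,r)$ induces $z\mapsto z\,\Theta(q,r)$.*

*Proof.* (a) The first cobordism consists of a 0-handle, births and 1-handles. Each step takes the top class to the top class. The second cobordism gives the adjoint map.

(b) This is the usual argument from trisections [GK]. By Waldhausen [Wa], the splitting $q\cup-r$ is standard. It has a diagram consisting of mutually disjoint pairs of curves, each pair either parallel or meeting once. Add a pair of small circles around each basepoint but one.

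The triple $(p,q,r)$ is now subordinate to a framed link, with one component for each pair that meets once. The 2-handle cobordism of this link is $X(p,q,r)$ with its end $Y(q,r)$ filled by a 1-handlebody [OS3, Proposition 4.3]. Such a filling is unique relative to its boundary [LP]. So this is our cobordism, and (F6) applies. ∎

### 5.2. Gluing along a handlebody

Write $Y=Y(\alpha,\beta)$, with Heegaard surface $\Sigma\supset\mathbf w$. Bars denote copies with reversed orientation. Thus $Y(\beta,\alpha)$ and $Y(\bar\alpha,\bar\beta)$ both describe $-Y$.

Choose a disc $d\subset\Sigma\setminus\mathbf w$. For $p,q\in\{\alpha,\beta\}$, define handlebodies

$$\Delta=(\Sigma\setminus d)\times I,\qquad p\bar q=(p\times0)\cup(d\times I)\cup(q\times1).$$

All have boundary $\Sigma\#\bar\Sigma$. On this surface we keep **both** sets of basepoints, $\mathbf w=\mathbf w\times0$ and $\bar{\mathbf w}=\mathbf w\times1$. We have

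$$Y(p\bar q,\Delta)=p\cup(\Sigma\times I)\cup-q.$$

In particular, $Y(r\bar r,\Delta)$ bounds the 1-handlebody $r\times I$.

For $p,q,r\in\{\alpha,\beta\}$, let

$$G(p,q,r)\colon\ Y(p,r)\sqcup Y(\bar q,\bar r)\longrightarrow Y(p\bar q,\Delta)$$

be the cobordism, with vertical strands, that attaches $r\times I$ along the two copies of $r$.

Attach a neighbourhood of $d\times I$ first. This is a 1-handle, and it leads to $Y(p\bar q,r\bar r)$. What remains is another copy of $r\times I$, attached along $r\bar r$ as in Lemma 4(b). Hence $G(p,q,r)$ and its mirror image, which runs in the opposite direction, induce respectively

$$z\mapsto J(z)\,\Theta(r\bar r,\Delta),\qquad z\mapsto J^*\big(z\,\Theta(\Delta,r\bar r)\big).\tag{6}$$

### 5.3. Three instances

For $x\in CF(\alpha,\beta)$ and $y\in CF(\bar\alpha,\bar\beta)$, put

$$\hat x=J\big(x\otimes\Theta(\bar\alpha,\bar\alpha)\big),\qquad\hat y=J\big(\Theta(\beta,\beta)\otimes y\big),$$

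$$\Theta_\beta=\Theta(\beta\bar\beta,\Delta),\qquad\Theta_\alpha=\Theta(\Delta,\alpha\bar\alpha).$$

These four elements are arranged in a cycle:

$$\alpha\bar\alpha\xrightarrow{\ \hat x\ }\beta\bar\alpha\xrightarrow{\ \hat y\ }\beta\bar\beta\xrightarrow{\ \Theta_\beta\ }\Delta\xrightarrow{\ \Theta_\alpha\ }\alpha\bar\alpha.$$

By (5) and the unit property,

$$\hat x\hat y\simeq J(x\otimes y).\tag{7}$$

Let $\lambda_i=w_i\times I\subset\Delta$, pushed within $\Delta$ onto its boundary, and put $B=\prod_iB_{\lambda_i}$. Let

$$N=Y(\beta\bar\alpha,\Delta)=\beta\cup(\Sigma\times I)\cup-\alpha.$$

Stretching a collar of $\Sigma$ gives an isotopy of diffeomorphisms $\iota_t\colon-Y\to N$, where $\iota_t$ takes $\Sigma$ to $\Sigma\times t$.

**(i) The trace cobordism.** Cap the outgoing end of $G(\alpha,\alpha,\beta)$ with $\alpha\times I$. Up to collars, the result is $(\beta\times I)\cup(\alpha\times I)=Y\times I$. To obtain the graph $\mathbf w\times I$, join the strands by the arcs $\lambda_i$, pushed into the cap.

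Add a leaf to each of these arcs. The cap then consists of the merges $S^-_{\bar w_i}B_{\lambda_i}$, followed by the cobordism of Lemma 4(a). Absorb the deaths $S^-_{\bar w_i}$ into that cobordism. The cap therefore induces $\langle B(-),\Theta_\alpha\rangle$. By (6), the trace cobordism map is

$$T(x\otimes y)\simeq\big\langle B\big(J(x\otimes y)\,\Theta_\beta\big),\Theta_\alpha\big\rangle.\tag{8}$$

**(ii) A cylinder.** Fill the incoming end $Y(\beta,\beta)$ of $G(\beta,\alpha,\beta)$ as in Lemma 4(a). The result is $(-Y)\times I$ with a copy of $\beta\times I$ attached along $\beta\times0$.

This is a cylinder, and it identifies $-Y$ with $N$ by $\iota_1$. The strands ending at $\bar{\mathbf w}$ run through it, while those ending at $\mathbf w$ are born in it. So (6) gives

$$\hat y\,\Theta_\beta\simeq S^+_{\mathbf w}\,\iota_{1*}y.\tag{9}$$

**(iii) A second cylinder.** Take the mirror image of $G(\beta,\alpha,\alpha)$, and cap its outgoing end $Y(\bar\alpha,\bar\alpha)$ as in Lemma 4(a). As in (ii), the result is a cylinder. It identifies $N$ with $-Y$ by $\iota_0^{-1}$, and the strands starting at $\bar{\mathbf w}$ die in it. Pair its map with $x$. Since $J^*$ is adjoint to $J$, (6) gives

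$$\langle\hat x,z\,\Theta_\alpha\rangle\simeq\langle x,\iota_{0*}^{-1}S^-_{\bar{\mathbf w}}z\rangle,\qquad z\in CF(\beta\bar\alpha,\Delta).\tag{10}$$

**Spin$^c$ structures.** Every boundary component of the triples above is a connected sum of copies of $\pm Y$ and $S^1\times S^2$. Each product is taken in the structure that restricts to $\mathfrak s$ on the former summands and is torsion on the latter.

These boundary values determine the structure. Indeed, each triple manifold in (i)–(iii) is the complement of a neighbourhood of a 1-complex in a cylinder on $Y$. A structure with these boundary values extends over that cylinder, where it is determined by one end. For (7), the same reasoning applies to the two summands $(\alpha,\beta,\beta)$ and $(\bar\alpha,\bar\alpha,\bar\beta)$.

It also applies to the quadruple $(\alpha\bar\alpha,\beta\bar\alpha,\beta\bar\beta,\Delta)$, whose 4-manifold sits in the same way in the composite of the cylinders (ii) and (iii). So the orbit in (F5) has one element. In particular, the quadruple can be made strongly admissible by winding [OS1, §8.4.2], and associativity holds without a sum.

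### 5.4. The computation

As bilinear maps of $x$ and $y$,

$$\begin{aligned}
T(x\otimes y)&\simeq\big\langle B\big((\hat x\hat y)\Theta_\beta\big),\Theta_\alpha\big\rangle&&\text{by (7) and (8)}\\
&\simeq\big\langle\hat x\,B(\hat y\Theta_\beta),\Theta_\alpha\big\rangle&&\text{by associativity and (4)}\\
&\simeq\big\langle\hat x,B(\hat y\Theta_\beta)\,\Theta_\alpha\big\rangle&&\text{by (4)}\\
&\simeq\big\langle x,\iota_{0*}^{-1}S^-_{\bar{\mathbf w}}BS^+_{\mathbf w}\iota_{1*}y\big\rangle&&\text{by (9) and (10).}
\end{aligned}$$

By (F2) and deletion of leaves, $S^-_{\bar{\mathbf w}}BS^+_{\mathbf w}$ is the map of $N\times I$ with strands sliding from $\bar w_i$ to $w_i$ along $\lambda_i$. The diffeomorphism $(u,t)\mapsto(\iota_{1-t}(u),t)$ carries the product graph cobordism of $(-Y,\mathbf w)$ to this one.

So the operator applied to $y$ in the last line is the map of the identity cobordism. That is, it is the canonical identification $CF(\bar\alpha,\bar\beta)\simeq CF(\beta,\alpha)$ of the two models of $CF^-(-Y,\mathbf w,\mathfrak s)$. Hence $T$ is the canonical pairing.

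Finally, (1) holds over $\mathbb F[U]$ and for any number of basepoints, by the same proof. Now that $T$ is the canonical pairing, (1) says that the canonical chain isomorphism $C\otimes C^\vee\cong\operatorname{End}(C)$ takes $\kappa$ to a map homotopic to the identity. So $\kappa$ is homologous to $\sum_x x\otimes x^\vee$, the canonical cotrace. ∎
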